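\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Con}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\NUH}{\operatorname{NUH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wed}{\mathord{\wedge}}

\title[Density of nonuniform hyperbolicity]{A short proof of the $C^1$ density of nonuniform hyperbolicity in conservative diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liang and Yang proved that, on a compact manifold of dimension at least two, the $C^r$ volume-preserving diffeomorphisms having no zero Lyapunov exponent on a set of positive volume are $C^1$ dense, for every $r\geq1$. We give a short proof. It uses neither the theorem of Avila, Crovisier and Wilkinson nor the constructions of Katok, Brin and Dolgopyat--Pesin. They are replaced by a one-step estimate for random shears and by an explicit linked twist map.
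\end{abstract}

\maketitle

\section{Introduction}

Uniform and partial hyperbolicity persist under perturbation, but many manifolds support neither. Nonuniform hyperbolicity meets no such obstruction. By Katok \cite{K} and Dolgopyat--Pesin \cite{DP}, each compact manifold of dimension at least two has a smooth conservative diffeomorphism whose Lyapunov exponents are nonzero almost everywhere. The next question is how common this behavior is.

Let $M$ be a compact Riemannian manifold without boundary, of dimension $d\geq 2$, with normalized volume $m$. Write $\Diff^r_m(M)$ for the $C^r$ diffeomorphisms preserving $m$, and $\NUH(g)$ for the set of points at which no Lyapunov exponent of $g$ is zero.

\begin{Con}[Pesin \cite{P}]
For $r>1$, the maps $g$ with $m(\NUH(g))>0$ are $C^r$ dense in $\Diff^r_m(M)$.
\end{Con}

Liang and Yang \cite{LY} established the analogue in which the distance is measured in the $C^1$ topology. The purpose of this paper is to reprove their result, in a form that covers all $r\geq 1$ at once.

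\begin{Thm}\label{Main}
Every nonempty open subset of $\Diff^1_m(M)$ contains a $C^\infty$ diffeomorphism $g$ with $m(\NUH(g))>0$. In particular, for $1\leq r\leq\infty$, such maps are $C^1$ dense in $\Diff^r_m(M)$.
\end{Thm}

Pesin's entropy formula then gives:

\begin{Cor}
The $C^\infty$ conservative diffeomorphisms with positive metric entropy are dense in $\Diff^1_m(M)$.
\end{Cor}

Density cannot be improved to genericity: by Bochi \cite{B1}, a $C^1$ generic conservative surface diffeomorphism that is not Anosov has zero exponents almost everywhere. Near the identity, stronger results are due to Berger and Turaev \cite{BT} on the disc and to Chen, Hu and Yang \cite{CHY} for $d\geq5$.

The proof in \cite{LY} has two parts. When there is a global dominated splitting, it invokes the theorem of Avila, Crovisier and Wilkinson \cite{ACW} that generic maps with positive entropy are ergodic and nonuniformly hyperbolic. Otherwise it finds a periodic disc by means of \cite{BC,BDP} and inserts the Katok--Brin--Dolgopyat--Pesin example there. We use none of these results. Apart from textbook facts, our inputs are Avila's regularization theorem, the ergodic closing lemma and the Bochi--Viana theorem. None of the three creates a nonzero exponent, and all three already underlie the earlier proof, directly or through \cite{AB,ACW}.

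Here is the idea. Among the generic maps in a given open set, take one that has as many positive exponents as possible on a set of positive volume, and then as many negative ones as possible. If it has no positive exponent, we close an orbit and insert a model. Since no ergodicity is required, a linked twist map suffices in dimension two, one computation with $3\times3$ matrices handles dimension three, and products give the rest. If the map has both positive and zero exponents, we compose it with rapidly oscillating shears whose phases are random. A shear has rank one, so it acts \emph{affinely} on exterior powers and leaves the mean expansion of the dominant direction unchanged. Concavity of the square root then forces the typical expansion down. This produces one more negative exponent and contradicts the choice of the map.

Several ideas are borrowed. Trading exponents between neighboring bundles is due to Shub--Wilkinson \cite{SW} and Baraviera--Bonatti \cite{BB}. The closest work to Proposition \ref{Shear} is \cite[Theorem C]{ACW}, and the induction on the number of exponents also comes from \cite{ACW}. There the perturbation of \cite{SW,BB} is randomized, following Bochi \cite{B2}, and combined with towers and the law of large numbers. Here inequality \eqref{onestep} does that work. Linked twist maps go back to \cite{BE,W}, the passage from the torus to the sphere to \cite{K}, and the use of \cite{SW} over a nonuniformly hyperbolic surface map to \cite{DP}. Spreading a map over a long periodic orbit of discs is a device of Ruelle and Takens \cite{RT}, also used in \cite{LY,BT}.

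We do not recover the ergodicity statement of \cite{ACW}, and we do not treat the separate symplectic result of \cite{LY}.

\section{Preliminary}

Smooth means $C^\infty$, and $B_r$ is the ball of radius $r$ about $0\in\R^d$. We may assume that $M$ is connected; otherwise, smooth the map by Theorem \ref{Avila} and perturb its first return to one component.

The exponents $\lambda_1(g,x)\geq\dots\geq\lambda_d(g,x)$ of a conservative map $g$ have sum zero. The functions $\frac1N\log\|\wed^iDg^N\|$ converge to $\lambda_1+\dots+\lambda_i$ almost everywhere and in $L^1$. By subadditivity, for every invariant finite measure $\mu$ and every $N\geq 1$,
\begin{equation}\label{upper}
N\int(\lambda_1+\dots+\lambda_i)\,d\mu\leq\int\log\|\wed^iDg^N\|\,d\mu .
\end{equation}

A smooth volume $\varrho(y)\,dy$ becomes Lebesgue measure in the coordinates
\begin{equation}\label{straight}
\Big(\int_0^{y_1}\varrho(t,y_2,\dots,y_d)\,dt,\ y_2,\dots,y_d\Big).
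\end{equation}
We fix a finite atlas of such charts, each extending beyond the closure of its domain, and allow ourselves to compose them with Euclidean isometries. Our perturbations $h$ are supported in finitely many disjoint small subsets of these charts. They are $C^1$ close to the identity when $\|Dh-I\|$ is small in the charts, whatever the number of pieces.

\subsection{Dominated splitting and periodic points}
An invariant splitting $T_\Gamma M=E\oplus G$ over an $f$-invariant set $\Gamma$ is \emph{dominated} if there is $\ell\geq1$ with $\|Df^\ell|G\|\,\|(Df^\ell|E)^{-1}\|\leq\frac12$ at every point of $\Gamma$. The angle between $E$ and $G$ is then bounded away from zero.

Put $i=\dim E$, let $w(x)$ be a unit vector spanning $\wed^iE(x)$, and let $H$ be the sum of the spaces $\wed^{i-j}E\otimes\wed^jG$, $j\geq1$. Then $\wed^iT_\Gamma M=\R w\oplus H$ is an invariant splitting with bounded projections. Each factor in $G$ that replaces a factor in $E$ costs $\|Df^n|G\|\,\|(Df^n|E)^{-1}\|$. Hence there are $C>0$ and $\rho<1$ such that, on $\Gamma$ and for all $n\geq0$,
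\begin{equation}\label{dom}
\|\wed^iDf^n|H\|\leq C\rho^n\|\wed^iDf^n w\|,\qquad
\|\wed^iDf^n\|\leq C\|\wed^iDf^n w\| .
\end{equation}

These are the three results we quote.

\begin{Thm}[Bochi--Viana {\cite[Theorem 1]{BV}}]\label{BV}
For $f$ in a residual subset of $\Diff^1_m(M)$, almost every $x$, and every $i$ with $\lambda_i(f,x)>\lambda_{i+1}(f,x)$, the splitting into the sum of the Oseledets spaces of $\lambda_1,\dots,\lambda_i$ and the sum of the remaining ones is dominated over the orbit of $x$.
\end{Thm}

\begin{Thm}[Ergodic closing lemma; Ma\~n\'e \cite{M}, conservative case Arnaud \cite{Ar}]\label{Closing}
Let $f\in\Diff^1_m(M)$. Almost every $x$ has the following property. For every neighborhood $\U$ of $f$ in $\Diff^1_m(M)$ and every $\eps>0$, there are $g\in\U$, $p\in M$ and $q\geq1$ such that $g^q(p)=p$ and $\operatorname{dist}(g^jp,f^jx)<\eps$ for $0\leq j\leq q$.
\end{Thm}

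\begin{Thm}[Avila \cite{Av}]\label{Avila}
$\Diff^\infty_m(M)$ is dense in $\Diff^1_m(M)$.
\end{Thm}

\subsection{Pasting lemma}
We need only the following elementary case of conservative pasting (compare \cite{AM}).

\begin{Lem}\label{Paste}
For every $\eps>0$, the inclusion $\overline{B}_4\to\R^d$ has an open $C^\infty$ neighborhood $\mathcal N_\eps$ with the following property. Each volume-preserving $\gamma\in\mathcal N_\eps$ agrees on $B_1$ with a smooth conservative diffeomorphism $h$ of $\R^d$, supported in $B_3$, with $\|Dh-I\|<\eps$.
\end{Lem}

\begin{proof}
Write $\gamma=b+e^Z\tilde\gamma$, where $\tilde\gamma(0)=0$, $D\tilde\gamma(0)=I$, and $Z$ is small with trace zero. The maps $\gamma_t(y)=tb+e^{tZ}\tilde\gamma(ty)/t$, $0\leq t\leq1$, preserve volume and form a smooth path from $\id$ to $\gamma$ that is $C^\infty$ close to the constant path. Its velocity field $X_t$ is divergence free and $C^\infty$ small on $B_3$. The homotopy formula of the Poincar\'e lemma gives $\iota_{X_t}\mathrm{vol}=d\alpha_t$ with $\alpha_t$ also $C^\infty$ small. Fix a bump function $\chi$ supported in $B_3$ and equal to $1$ on $B_2$. Let $h$ be the time-one map of the field $\widehat X_t$ defined by $\iota_{\widehat X_t}\mathrm{vol}=d(\chi\alpha_t)$. Since $\gamma_t(B_1)\subset B_2$, we have $h=\gamma$ on $B_1$.
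\end{proof}

\subsection{Generic continuity}
The $g$-invariant function
\[
\kappa_i(g,x)=\inf_{j\in\Z,\ n,n'\geq1}\
\frac{\|\wed^iDg^{n+n'}(g^jx)\|}{\|\wed^iDg^{n}(g^jx)\|\,\|\wed^iDg^{n'}(g^{j+n}x)\|}\in[0,1]
\]
measures how far the norms along an orbit are from being multiplicative. In the situation of \eqref{dom}, $\kappa_i(f,\cdot)\geq C^{-2}$ on $\Gamma$, because $\|\wed^iDf^nw\|$ is exactly multiplicative.

A lower bound on $\kappa_i$ gives a converse to \eqref{upper}. Suppose that $\kappa_i(g,\cdot)\geq c>0$ on a $g$-invariant set $Y$. For $x\in Y$,
\[
\log\|\wed^iDg^{qN}(x)\|\geq q\log c+\sum_{j=0}^{q-1}\log\|\wed^iDg^N(g^{jN}x)\| .
\]
Integrating, dividing by $q$ and letting $q\to\infty$, we get
\begin{equation}\label{lower}
N\int_Y(\lambda_1+\dots+\lambda_i)\,dm\geq\int_Y\log\|\wed^iDg^N\|\,dm-|\log c| .
\end{equation}

\begin{Lem}\label{Baire}
The maps $g\mapsto\lambda_i(g,\cdot)$ and $g\mapsto\kappa_i(g,\cdot)$, from $\Diff^1_m(M)$ to $L^1(m)$, are continuous at every point of a residual set.
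\end{Lem}

\begin{proof}
Each is a pointwise limit of continuous maps into $L^1(m)$. For $\lambda_i$, use $\frac1n\log(\|\wed^iDg^n\|/\|\wed^{i-1}Dg^n\|)$. For $\kappa_i$, use minima over finitely many $j,n,n'$. By Baire's theorem, a pointwise limit of continuous maps from a Baire space to a metric space has a residual set of continuity points.
\end{proof}

For $\lambda_i$ this is a result of Avila and Bochi \cite{AB}. The function $\kappa_i$ takes the place of their theorem on persistence of invariant sets.

\section{The proof of Theorem \ref{Main}}

The theorem follows from three propositions. The first builds the model, the second inserts it where all exponents vanish, and the third deals with zero exponents that coexist with nonzero ones.

\begin{Prop}\label{Model}
For every ball $D\subset\R^d$, $d\geq2$, and every $\eps>0$, there is a smooth conservative diffeomorphism $G$ of $\R^d$, supported in $D$, such that $\|DG-I\|<\eps$ and $\NUH(G)$ has positive volume.
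\end{Prop}

\begin{proof}
Call a smooth conservative diffeomorphism $F$ of $\R^d$ a \emph{model} if it is the identity on some nonempty open set and $\NUH(F)$ contains a bounded invariant set $\Lambda$ of positive volume. A product of models is a model, so Steps 1 and 2 below give models in all dimensions.

\smallskip
{\bf Step 1: a model for $d=2$.}
Choose a smooth even function $\psi\geq0$ of period $\frac12$, vanishing near $0$, with $\int_0^{1/2}\psi=1$. Fix a closed interval $J\subset(0,\frac12)$ on which $\psi\geq1$, and put $\varphi(t)=\int_0^t\psi$. For an integer $n\geq2$, define $T=U\circ V$ on $\R^2/\Z^2$ by
\[
U(x,y)=(x+n\varphi(y),\,y),\qquad V(x,y)=(x,\,y+n\varphi(x)).
\]
The function $\varphi$ is odd and takes integer values near $\frac12\Z$. So $T$ commutes with $-\id$ and is the identity near the four fixed points of $-\id$. Remove these points and take the quotient by $-\id$. The result is a sphere with four punctures, which we regard as an open subset of $\R^2$. On it $T$ induces a compactly supported diffeomorphism, which we extend by the identity and still call $T$. Extend the area form from a neighborhood of the support to a smooth area form on $\R^2$ that is standard near infinity, and apply \eqref{straight}. Then $T$ is a conservative diffeomorphism of $\R^2$.

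The square $Q=J\times J$ embeds in the quotient, and we keep the coordinates $(x,y)$ on it. Let $T_Q$ be the first return map to $Q$. The return time is integrable by Kac's lemma, so the exponents of $T_Q$ are those of $T$ times a finite positive factor. The matrices $DU$ and $DV$ are nonnegative with unit diagonal. Hence $DT_Q=\pm P$, where
\[
P=\begin{pmatrix}1&a\\0&1\end{pmatrix}W\begin{pmatrix}1&0\\b&1\end{pmatrix},
\qquad a,b\geq n,
\]
and $W$ is nonnegative with $\det W=1$ and $W_{22}\geq1$. Multiplying out shows that $p:=P_{11}$ satisfies
\begin{equation}\label{twist}
p\geq n^2,\qquad 0\leq P_{12},P_{21},P_{22}\leq p/n .
\end{equation}
The upper left entry is supermultiplicative on nonnegative matrices. So $T_Q$ has a positive exponent almost everywhere, hence also a negative one, and $T$ is a model.

\smallskip
{\bf Step 2: a model for $d=3$.}
Let $\Omega=Q\times[0,1]$, with coordinates $(x,y,z)$. Take a smooth function $\beta\not\equiv0$ supported in its interior. Let $h=(h_1,y,h_3)$ be the time-$t$ map of the field $(\partial_z\beta,0,-\partial_x\beta)$, and put $\nu=\partial_xh_1=1+t\,\partial_x\partial_z\beta+O(t^2)$. Fix $t>0$ so small that $\|Dh\|\leq2$, $\nu\geq\frac12$ and $\nu\not\equiv1$. Since $h_1=x$ near $\partial\Omega$,
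\begin{equation}\label{jensen}
\int_\Omega\log\nu<\int_\Omega(\nu-1)=0 .
\end{equation}

Put $F=(T\times\id)\circ h$. Its first return map to $\Omega$ is $F_\Omega=(T_Q\times\id)\circ h$, so $DF_\Omega=(\pm P\oplus1)Dh$. In the basis $\partial_x\wedge\partial_z,\ \partial_y\wedge\partial_z,\ \partial_x\wedge\partial_y$, the matrix of $\wed^2(\pm P\oplus1)$ is again $\pm P\oplus1$. In this basis the upper left entry of $\wed^2Dh$ is $1$, because $h$ preserves $y$ and volume. Let $\mathbf e=\operatorname{diag}(1,0,0)$. By \eqref{twist},
\[
DF_\Omega=\pm p\,(\mathbf e+O(1/n))\,Dh,\qquad
\wed^2DF_\Omega=\pm p\,(\mathbf e+O(1/n))\,\wed^2Dh .
\]
After conjugation by $\operatorname{diag}(1,\sqrt n,\sqrt n)$, these two matrices become
\[
\pm p\,\big(\nu\,\mathbf e+O(n^{-1/2})\big)\qquad\text{and}\qquad\pm p\,\big(\mathbf e+O(n^{-1/2})\big),
\]
with uniform error terms.

For large $n$, a matrix $\nu\,\mathbf e+O(n^{-1/2})$ with $\frac12\leq\nu\leq2$ preserves the cone of vectors whose first coordinate is the largest in absolute value. In the maximum norm, both its operator norm and its expansion on that cone equal $\nu+O(n^{-1/2})$. Writing a bar for Birkhoff averages, we conclude that the exponents of $F_\Omega$ satisfy
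\[
\lambda_1=\overline{\log p}+\overline{\log\nu}+O(n^{-1/2}),\qquad
\lambda_1+\lambda_2=\overline{\log p}+O(n^{-1/2}).
\]
By \eqref{jensen}, $\int_\Omega\lambda_2>0$ for large $n$. Wherever $\lambda_2>0$ we have $\lambda_1>0>\lambda_3$. By Kac's lemma again, $F$ is a model.

\smallskip
{\bf Step 3: approaching the identity.}
Let $F$ be a model in $\R^d$. After a translation, $F=\id$ near $0$. Then $F_t(y)=F(ty)/t$ is a smooth path of conservative diffeomorphisms from $F_0=\id$ to $F_1=F$. After a homothety, $F_t(\overline\Lambda)\subset B_1$ for all $t\in[0,1]$. For large $N$, Lemma \ref{Paste} applies to each map $F_{j/N}\circ F_{(j-1)/N}^{-1}$. It gives $h_1,\dots,h_N$, supported in $B_3$, with $\|Dh_j-I\|<\eps$ and $h_N\circ\dots\circ h_1=F$ near $\Lambda$. It also gives a map $\widehat R$ that agrees on $B_1$ with the rotation $R$ through $2\pi/N$ in the first two coordinates.

Choose a ball $D_0\subset B_1$ whose images $R^jD_0$, $0\leq j<N$, are disjoint. Conjugate all the $h_j$ by one similarity so that they are supported in $D_0$; this does not change $\|Dh_j-I\|$. Let $h=R^jh_{j+1}R^{-j}$ on $R^jD_0$ and $h=\id$ elsewhere. Then $G=\widehat R\circ h$ satisfies $\|DG-I\|<2\eps+\eps^2$, and $G^N=h_N\circ\dots\circ h_1$ on $D_0$. So $\NUH(G)$ contains a copy of $\Lambda$. One more similarity moves the support into $D$. As $\eps$ is arbitrary, the proof is complete.
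\end{proof}

\begin{Prop}\label{Zero}
Suppose that all exponents of $f\in\Diff^1_m(M)$ vanish on a set of positive volume. Then $f$ is a $C^1$ limit of smooth conservative maps $g$ with $m(\NUH(g))>0$.
\end{Prop}

\begin{proof}
{\bf Step 1: a periodic orbit with small exponents.}
Fix $\eta>0$. For some $N$, the mean of $\frac1N\log\|Df^N\|$ over the invariant set $\{\lambda_1=0\}$ is less than $\eta$. So its Birkhoff average is less than $\eta$ at some point $x$ to which Theorem \ref{Closing} applies. If $x$ is periodic, take $g=f$ and $p=x$. Otherwise the periods given by that theorem tend to infinity as $\eps\to0$. In both cases we get $g$ arbitrarily close to $f$, with a periodic orbit $p_j=g^j(p)$ on which the mean of $\frac1N\log\|Dg^N\|$ is less than $2\eta$. By \eqref{upper}, the exponents of this orbit lie in $(-2d\eta,2\eta)$.

We may take $g$ smooth. Indeed, approximate $g$ by a smooth $g'$ using Theorem \ref{Avila}. Then precompose $g'$ with small translations, pasted by Lemma \ref{Paste} in fixed disjoint balls, that send $p_j$ to $g'^{-1}(p_{j+1})$. The orbit is restored and its exponents change arbitrarily little.

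\smallskip
{\bf Step 2: a periodic ball.}
This is the usual argument of Franks type (compare \cite{BDP}). Let $q$ be the minimal period. In charts centered at the $p_j$, write $g_j$ for $g$ near $p_j$, and put $A_j=Dg_j(0)$. We claim that there are $D_j\in SL(d,\R)$ with $\|D_j-I\|=O(\eta)$ such that $A=A_{q-1}D_{q-1}\cdots A_0D_0$ has finite order.

Let $\mu_1>\mu_2>\cdots$ be the distinct exponents of the orbit. Let $V_1\subset V_2\subset\cdots$ be the invariant flag along the orbit with exponent $\mu_i$ on $V_i/V_{i-1}$. At $p_j$, let $D_j$ multiply the orthogonal complement of $V_{i-1}$ in $V_i$ by $e^{-\mu_i}$. Then $\det D_j=1$, and all eigenvalues of $A$ have modulus one. So in a suitable basis $A$ is block triangular, and its diagonal blocks are elements of $SL(2,\R)$ with trace in $[-2,2]$, together with at most one block $(1)$ and one block $(-1)$. An arbitrarily small change of the $2\times2$ blocks within $SL(2,\R)$ makes the eigenvalues of $A$ distinct roots of unity. Absorbing this change into $D_0$ proves the claim.

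The conservative germs $\gamma_j=g_j^{-1}\circ A_jD_j$ satisfy $\gamma_j(ry)/r\to D_jy$ in $C^\infty(\overline B_4)$ as $r\to0$. Apply Lemma \ref{Paste} at a small scale $r$. We obtain a smooth $\tilde g$ that equals $A_jD_j$ near each $p_j$. Its distance to $g$ tends to zero with $\eta$, independently of $q$. Let $s$ be the order of $A$, and choose a point near $0$ whose $A$-orbit has exactly $s$ points. A small ball $D$ about it has disjoint iterates $\tilde g^j(D)$, $0\leq j<qs$, and $\tilde g^{qs}=\id$ on $D$.

\smallskip
{\bf Step 3: inserting the model.}
Take $G$ supported in $D$ from Proposition \ref{Model}, with $\eps$ small. Then $\tilde g\circ G$ is smooth and close to $f$, and its first return map to $D$ is $G$.
\end{proof}

For the last proposition, fix integers $0<u<k<d$. For a linear isomorphism $P$, put
\[
\Delta(P)=\log\|\wed^kP\|-\log\|\wed^uP\| .
\]
Thus $\frac1N\Delta(Df^N)\to\lambda_{u+1}+\dots+\lambda_k$ in $L^1$. We write $t^+=\max(t,0)$, and $E^+,E^0,E^-$ for the sums of the Oseledets spaces with positive, zero and negative exponents.

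\begin{Prop}\label{Shear}
Let $f\in\Diff^1_m(M)$, and let $\Gamma$ be a measurable invariant set on which $\dim E^+=u$ and $\dim(E^+\oplus E^0)=k$. Assume that $E^+\oplus(E^0\oplus E^-)$ and $(E^+\oplus E^0)\oplus E^-$ are dominated over $\Gamma$. Then for every neighborhood $\U$ of $f$ there are $\delta,C_0>0$ such that, for every $N\geq1$, some $g\in\U$ satisfies
\begin{equation}\label{gain}
\int_M\big(\Delta(Dg^N)-\Delta(Df^N)+\delta N\,\mathbf 1_\Gamma\big)^+\,dm<C_0 .
\end{equation}
\end{Prop}

\begin{proof}
Constants denoted by $C$ do not depend on $x$ or $N$.

\smallskip
{\bf Step 1: random shears.}
On $\Gamma$, choose measurable unit vectors $e\in E^0$ and $e'\in E^-$. Let $\pi^0,\pi^-$ be the projections to $E^0,E^-$ given by the splitting; they are uniformly bounded. Define
\[
Sv=\big(\langle\pi^0v,e\rangle-\langle\pi^-v,e'\rangle\big)(e+e'),
\]
and put $S=0$ off $\Gamma$. On $\Gamma$ the field $S$ is bounded and has rank one, with $S^2=0$ and $S|E^+=0$. Let $\omega_0,\dots,\omega_{N-1}$ be independent and uniform in $\R/2\pi\Z$. For a small $\eps>0$, consider the random product
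\[
P_N(x,\omega)=L_{N-1}\cdots L_0,\qquad
L_i=Df(f^ix)\big(I+\eps\cos\omega_i\,S(f^ix)\big).
\]
Off $\Gamma$ it equals $Df^N(x)$. On $\Gamma$ it agrees with $Df^N(x)$ on $E^+$, so \eqref{dom} gives
\begin{equation}\label{ubound}
\|\wed^uP_N\|\geq C^{-1}\|\wed^uDf^N\| .
\end{equation}

\smallskip
{\bf Step 2: the $k$-th exterior power shrinks.}
Write $\wed^kT_\Gamma M=\R w\oplus H$ as in \eqref{dom}, with $w$ measurable and spanning $\wed^k(E^+\oplus E^0)$. Let $\xi$ be the coordinate along $w$. Let $\mathcal B(x)$ be the scalar multiple of $\wed^kDf(x)$ that sends $w(x)$ to $w(fx)$, so that $\xi\circ\mathcal B=\xi$. By \eqref{dom}, the norm $|z|=\sum_{n\geq0}\rho^{-n/2}\|\mathcal B^nz\|$ on $H$ is uniformly equivalent to the given one, and $|\mathcal Bz|\leq\sqrt\rho\,|z|$. Here $\mathcal B^n$ denotes the product along the orbit.

Since $S$ has rank one,
\[
\wed^k(I+tS)=I+t\widehat S
\]
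for a bounded field $\widehat S$ independent of $t$. The restriction of $I+tS$ to $E^+\oplus E^0$, followed by the projection along $E^-$, is $v\mapsto v+t\langle\pi^0v,e\rangle e$. This map has determinant $1+t$, so $\xi(\widehat Sw)=1$. Hence we can fix $\gamma>0$ so small that
\[
b(\zeta):=\frac{\xi(\widehat S\zeta)}{\xi(\zeta)}\in\Big[\frac12,\frac32\Big]
\quad\text{on the cone}\quad
\mathcal C=\{aw+z:\ a>0,\ z\in H,\ |z|\leq\gamma a\}.
\]
Take $\eps\leq\frac13$ so small that $\sqrt\rho\,(\gamma+C\eps)\leq\gamma(1-\frac32\eps)$, where $C$ bounds the norm $|\cdot|$ of the $H$-component of $\widehat S\zeta/\xi(\zeta)$ on $\mathcal C$. Then $\mathcal B(I+t\widehat S)$ maps $\mathcal C(x)$ into $\mathcal C(fx)$ for $|t|\leq\eps$.

We have $\sqrt{1+s}\leq1+\frac s2-\frac{s^2}{16}$ for $|s|\leq\frac12$. So, for $\zeta\in\mathcal C$ and a uniform phase $\omega$,
\begin{equation}\label{onestep}
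\E\sqrt{\frac{\xi\big(\mathcal B(I+\eps\cos\omega\,\widehat S)\zeta\big)}{\xi(\zeta)}}
=\E\sqrt{1+\eps\,b(\zeta)\cos\omega}\ \leq\ 1-\frac{\eps^2}{128}.
\end{equation}
Put $\delta=\eps^2/64$, and let $\Pi_N$ be the product of the maps $\mathcal B(f^ix)(I+\eps\cos\omega_i\,\widehat S(f^ix))$, $0\leq i<N$. By independence, \eqref{onestep} iterates to
\[
\E\sqrt{\xi(\Pi_N\zeta)}\leq e^{-\delta N/2}\sqrt{\xi(\zeta)}\qquad(\zeta\in\mathcal C).
\]
On $\mathcal C$ the norm is comparable to $\xi$, and $\mathcal C$ contains a ball of uniform radius about $w$. Applying the last inequality to a basis chosen in this ball gives $\E\|\Pi_N\|^{1/2}\leq Ce^{-\delta N/2}$. Also $\|\wed^kP_N\|\leq\|\Pi_N\|\,\|\wed^kDf^N\|$. Together with \eqref{ubound}, this yields
\[
\E\exp\tfrac12\big(\Delta(P_N)-\Delta(Df^N)+\delta N\big)\leq C\qquad\text{on }\Gamma .
\]
Since $t^+\leq2e^{t/2}$, there is $C_1$ such that, for all $x\in M$ and all $N$,
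\begin{equation}\label{random}
\E\big(\Delta(P_N(x,\omega))-\Delta(Df^N(x))+\delta N\,\mathbf 1_\Gamma(x)\big)^+\leq C_1 .
\end{equation}

\smallskip
{\bf Step 3: realizing the random product.}
Fix $N$, and let $\tau>0$ be small. Almost no point of $\Gamma$ is periodic. Indeed, $Df^q=I$ at the density points of $\{f^q=\id\}$, whereas $\lambda_1>0$ on $\Gamma$. By Lusin's theorem and the regularity of $m$, there are disjoint compact sets $K_0\subset M\setminus\Gamma$ and $K_1,\dots,K_l\subset\Gamma$, of total volume greater than $1-\tau$, such that for $j\geq1$:
\begin{enumerate}
\item $f^i(K_j)\cap K_j=\emptyset$ for $0<i<N$;
\item $K_j$ is a small subset of a chart, and in this chart $S|K_j$ is within $\tau$ of one of its values $S_j$.
\end{enumerate}
The matrix $S_j$ is nilpotent of rank one. After rotating the chart, $S_jv=s_jv_2\,\partial_1$ with $|s_j|\leq C$.

Choose smooth functions $0\leq\chi_j\leq1$, equal to $1$ near $K_j$, whose supports lie in these charts and are disjoint from each other and from $K_0$. For $\theta\in(\R/2\pi\Z)^l$ and large $n$, let $h_\theta$ be the time-one map of the divergence-free field given in the $j$-th chart by
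\[
(\partial_2\beta_j,-\partial_1\beta_j,0,\dots,0),\qquad
\beta_j(y)=-\eps s_jn^{-2}\chi_j(y)\cos(ny_2+\theta_j).
\]
This field has size $O(1/n)$, and its derivative has norm at most $\eps|s_j|+O(1/n)$. Hence $g_\theta=f\circ h_\theta$ lies in $\U$ for large $n$, provided $\eps$ was chosen small in terms of $\U$ and the bound on $S$. This choice does not depend on $N$ or $\tau$. On a neighborhood of $K_j$ that does not depend on $n$, we have for large $n$
\begin{equation}\label{exact}
h_\theta(y)=y+\frac{\eps s_j}{n}\sin(ny_2+\theta_j)\,\partial_1,\qquad
Dh_\theta(y)=I+\eps\cos(ny_2+\theta_j)\,S_j .
\end{equation}

Now let $\theta$ be uniformly distributed. For all $x$ outside a set of volume $N\tau$, each point $f^ix$, $0\leq i<N$, lies in some $K_{j_i}$. Fix such an $x$. If $x\notin\Gamma$, all $j_i$ are $0$ and $Dg_\theta^N(x)=Df^N(x)=P_N$.

If $x\in\Gamma$, the $j_i$ are nonzero, and they are distinct by (1). As $n\to\infty$, the points $x_i=g_\theta^i(x)$ tend to $f^ix$, uniformly in $x$ and $\theta$. So \eqref{exact} holds at $x_i$ with $j=j_i$. By induction, $x_i$ depends only on $\theta_{j_0},\dots,\theta_{j_{i-1}}$. Therefore the phases
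\[
\omega_i=n\,y_2(x_i)+\theta_{j_i},\qquad 0\leq i<N,
\]
are independent and uniform. Moreover $Dg_\theta(x_i)=Df(h_\theta x_i)(I+\eps\cos\omega_i\,S_{j_i})$. In charts, this differs from $L_i$ by $O(\tau)+o(1)$ as $n\to\infty$. Since $N$ is fixed, taking $\tau$ small and then $n$ large gives
\[
\big|\Delta(Dg_\theta^N(x))-\Delta(P_N(x,\omega))\big|\leq1 .
\]

The integrand in \eqref{gain} is at most $CN$ for every $g_\theta$. By \eqref{random} and Fubini's theorem, the mean over $\theta$ of the integral in \eqref{gain} is at most $C_1+1+CN^2\tau$. For small $\tau$, some $g_\theta$ satisfies \eqref{gain} with $C_0=C_1+2$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{Main}]
Let $\U\subset\Diff^1_m(M)$ be open and nonempty. Let $\mathcal R$ be a residual set on which Theorem \ref{BV} and Lemma \ref{Baire} hold. Say that a map has \emph{type} $(u,k)$ if, on some set of positive volume, it has exactly $u$ positive and exactly $k$ nonnegative exponents. Among all maps $f\in\U\cap\mathcal R$ and all their types, choose one with $u$ maximal and then with $k$ minimal.

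If $u=0$, all exponents of $f$ vanish on a set of positive volume, and Proposition \ref{Zero} gives the required map.

If $u=k$, then $\lambda_u>0>\lambda_{u+1}$ on a set of positive volume. By Lemma \ref{Baire}, the same is true for every $g$ near $f$. By Theorem \ref{Avila}, we can take $g$ smooth.

It remains to exclude $0<u<k$. In this case $k<d$, since the exponents have sum zero. By Theorem \ref{BV}, there is an invariant set $\Gamma$ of positive volume satisfying the hypotheses of Proposition \ref{Shear}. On $\Gamma$ we have $\lambda_u(f,\cdot)>0$ and $\kappa_u(f,\cdot)\geq2c$ for some $c>0$. Consider the $g$-invariant set
\[
Y_g=\{x:\ \lambda_u(g,x)>0,\ \kappa_u(g,x)>c\}.
\]
By Lemma \ref{Baire}, $f$ has an open neighborhood $\U'\subset\U$ on which $m(Y_g\cap\Gamma)\geq m(\Gamma)/2$. Apply Proposition \ref{Shear} to $\U'$. For fixed $N$, condition \eqref{gain} is open in $g$, so it holds for some $g\in\U'\cap\mathcal R$. Using \eqref{upper} with $i=k$, \eqref{lower} with $i=u$, and then \eqref{gain}, we find
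\begin{align*}
N\int_{Y_g}(\lambda_{u+1}+\dots+\lambda_k)(g,x)\,dm
&\leq\int_{Y_g}\Delta(Dg^N)\,dm+|\log c|\\
&\leq\int_M\Delta(Df^N)^+\,dm-\frac{\delta N}{2}\,m(\Gamma)+C_0+|\log c| .
\end{align*}
By the maximality of $u$, we have $\lambda_{u+1}(f,\cdot)\leq0$ almost everywhere on $M$. Hence $\int_M\Delta(Df^N)^+\,dm=o(N)$, and the right-hand side is negative for large $N$. So $\lambda_u(g,\cdot)>0>\lambda_k(g,\cdot)$ on a subset of $Y_g$ of positive volume. Thus $g\in\U\cap\mathcal R$ has a type $(u',k')$ with $u'\geq u$ and $k'<k$. This contradicts the choice of $(u,k)$.
\end{proof}

\end{document}
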